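\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\1}{\mathbf 1}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\wick}[1]{{:}#1{:}}

\title{Multiplicative chaos of rough Hermite processes:\\
non-Gaussian boundary fields and condensation at zero roughness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
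\maketitle

\begin{abstract}
We consider the exponential, with coupling $\lambda$, of a fractionally
filtered Hermite process of order $q\ge2$ whose self-similarity exponent $h$
tends to zero. After recentering and division by $\sqrt h$, the process
converges to a log-correlated field in the $q$th Wiener chaos. We construct
the multiplicative chaos of this field for $q=2$ with either sign of
$\lambda$, and for every even $q\ge4$ with $\lambda<0$. It does not depend on
the cutoff, and it is nondegenerate exactly when
$\lambda\psi'(\lambda)-\psi(\lambda)<1$, where $\psi$ is the pressure of a
one-dimensional field theory. For $q=2$ the pressure is explicit and is not
quadratic. In these directions we also compute the dimensions of the thick
points and the first order of the extremes, and we prove that the recentered
extremes are tight. In every other direction no multiplicative chaos exists:
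the Gibbs measure condenses at a uniform point independent of the noise, and
the extreme has order $h^{-q/2}$ with Gumbel fluctuations. The construction
rests on a general convergence criterion which uses only one-point
conditional moments and requires no independence.
\end{abstract}

\section{Introduction}

Hermite processes describe the sums of nonlinear functions of long-memory
Gaussian sequences \cite{DM,Taqqu}. Each belongs to a single Wiener chaos, of
order $q$, and has a self-similarity exponent $H>1/2$. A fractional filter
lowers this exponent to any $h>0$ and preserves the order
\cite{Major,BT,ADT}. The resulting rough Hermite process $X^{(h)}$ has the
covariance of fractional Brownian motion. It is a natural non-Gaussian
substitute for that process in models where $h$ is small, such as rough
volatility \cite{GJR}.

Assaad \cite{Assaad} asked which renormalized object is left at $h=0$, where
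the kernel is no longer square integrable. He proved that the point values of
$X^{(h)}$ converge in law to $(\zeta_t-\zeta_0)/\sqrt2$, with independent
standard Gaussian variables $\zeta_t$. This limit is the same for all
kernels, it has no stochastically continuous modification, and it is not
attained in probability.

For fractional Brownian motion there is a richer answer. Neuman and Rosenbaum
\cite{NR} showed that, after recentering and division by $\sqrt h$, the
process converges to a log-correlated Gaussian field. Its exponential, which
is the volatility in the financial application, converges to Kahane's
Gaussian multiplicative chaos \cite{Kahane,Berestycki,Shamov}; see
\cite{NR,HN,FFGS}. We ask what replaces this picture when $q\ge2$.

Multiplicative chaos is much less developed outside the Gaussian class; see
the discussion in \cite{HKK}. One line of work multiplies independent weights
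attached to successive scales. It includes cascades \cite{KP}, log-infinitely
divisible measures \cite{BaM,BM,RSV}, and Junnila's treatment of series of
independent fields \cite{Junnila}. A second line exploits a comparison with a
Gaussian field, as for random Fourier series and models from number theory
\cite{SW,KK,HKK}. A third uses the Markov structure of planar Brownian motion
\cite{Jego}. Our field is not presented in any of these forms. Its scales are
coupled through a Wick power, each scale stays non-Gaussian, and for $q\ge3$
its exponential moments are infinite on at least one side. To our knowledge,
its exponential has not been studied before.

We show that the zero-roughness limit retains both the order $q$ and the
hidden memory exponent $\theta=2(1-H)/q$. Seen from a fixed time, the
contributions of the successive scales form a Markov additive process. The
Gaussian limit of \cite{Assaad} reflects its central limit behavior. The
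exponential and the extremes are governed by its large deviations, which are
not universal. For $q=2$ there is a subcritical interval
$(\lambda_-,\lambda_+)$ of couplings, determined by an explicit formula. For
even $q\ge4$ there is a one-sided interval $(\lambda_-,0]$, and every positive
coupling produces condensation at one point. For odd $q$, every nonzero
coupling does.

The main tool is a criterion for the convergence of arbitrary adapted
densities to a singular measure. The usual constructions condition on coarse
scales and then estimate a truncated two-point function. We condition on the
past in time. Disjoint intervals then contribute martingale differences,
whatever the dependence in the field, and a one-point estimate suffices to
reach the critical coupling. Section~\ref{sec:strategy} describes the other
ingredients and their origins.

\section{Model and notation}

Let $W$ be a Gaussian white noise on $\R$ which generates the underlying
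$\sigma$-field, and let $I_j$ be its multiple integrals. We write
$\|\cdot\|_\infty$ for the supremum over $[0,1]$ and $\dim$ for Hausdorff
dimension. Measures on $[0,1]$ carry the weak topology. Constants $c,C>0$
never depend on $h$ or on the cutoff. If $F$ belongs to the sum of the chaoses
of orders at most $q$, hypercontractivity \cite{Janson} gives
\begin{equation}
 \P(|F|>x\|F\|_2)\le Ce^{-cx^{2/q}},
 \qquad
 \P(|F|\ge\|F\|_2/2)\ge c.
 \label{eq:hyper}
\end{equation}

Fix $q\ge2$ and $0<\theta<1/q$, and put
\[
 \gamma=-\frac{1+\theta}2,\qquad
 H=1-\frac{q\theta}2\in\Bigl(\frac12,1\Bigr),\qquad
 b=B(\gamma+1,\theta),
\]
where $B$ is the beta function. For $1\le j\le q$ define
\[
 \xi^{:j:}(f)=b^{-j/2}
 I_j\Bigl(\int_\R f(u)\prod_{i=1}^j(u-x_i)_+^\gamma\dd u\Bigr),
 \qquad
 \E[\xi^{:j:}(f)^2]=j!\iint\frac{f(u)f(v)}{|u-v|^{j\theta}}\dd u\dd v,
\]
whenever the last integral converges absolutely, and put
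$\xi^{:0:}(f)=\int f$. These are the Wick powers of the generalized Gaussian
process $\xi$ with covariance $|u-v|^{-\theta}$. The Hermite process is the
continuous process $Z$ with $Z_0=0$ and $Z_v-Z_u=\xi^{:q:}(\1_{(u,v]})$. For
$0<h\le1/2$, the rough Hermite process is
\[
 X^{(h)}_t=A_h\,\xi^{:q:}\bigl((t-\cdot)_+^{h-H}-(-\,\cdot)_+^{h-H}\bigr),
 \qquad \E[(X_1^{(h)})^2]=1,\quad A_h>0.
\]
This is the isotropic model of \cite{Assaad}. By
\cite[Proposition~10.1]{Assaad},
\begin{equation}
 A_h^2\sim h/\sigma^2\quad(h\downarrow0),
 \qquad \sigma^2=2\,q!\,B(q\theta/2,1-q\theta).
 \label{eq:Ah}
\end{equation}
We study the recentered process and its Gibbs measures on $[0,1]$:
\begin{equation}
 Y^h_t=\frac1{A_h}\Bigl(X_t^{(h)}-\int_0^1X_s^{(h)}\dd s\Bigr),
 \qquad
 \mu_h^\lambda(\mathrm dt)
 =\frac{e^{\lambda Y^h_t}\dd t}{\int_0^1e^{\lambda Y^h_s}\dd s}.
 \label{eq:Y}
\end{equation}

\subsection{Cutoffs and pressure}

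At $h=0$, the scales between $e^{-T}$ and $1$ contribute
\[
 S_T(t)=\xi^{:q:}\bigl((t-\cdot)^{-H}\1_{[t-1,\,t-e^{-T}]}\bigr),
 \qquad T\ge0.
\]
A \emph{cutoff} is a probability measure $m$ on $[0,\infty)$ with finite
moments. Its weight is $w(s)=m((s,\infty))$, and $m\to\infty$ means that
$w(s)\to1$ for every $s$. Put
\begin{equation}
 \Phi_m(t)=\int S_T(t)\,m(\mathrm dT),
 \qquad
 M_m^\lambda(\mathrm dt)
 =\frac{e^{\lambda\Phi_m(t)}}{\E e^{\lambda\Phi_m(0)}}\dd t,
 \quad t\in[0,1].
 \label{eq:Mm}
\end{equation}
A point mass gives the hard cutoff of \cite{Assaad}. For
$m(\mathrm dT)=he^{-hT}\dd T$ we write $\Phi_h$. Lemma~\ref{lem:reduction}
shows that $Y^h-\Phi_h$ converges uniformly as $h\downarrow0$.

In logarithmic coordinates the covariance of $\xi$ and its Fourier transform
become
\begin{equation}
 \kappa(s)=\Bigl|2\sinh\frac s2\Bigr|^{-\theta},
 \qquad
 \widehat\kappa(k)=\frac2\pi\Gamma(1-\theta)\sin\frac{\pi\theta}2\,
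 \cosh(\pi k)\,\Bigl|\Gamma\Bigl(\frac\theta2+ik\Bigr)\Bigr|^2.
 \label{eq:kappa}
\end{equation}
Indeed $\widehat\kappa(k)=2\operatorname{Re}B(\theta/2+ik,1-\theta)$, and the
reflection formula gives \eqref{eq:kappa}. For even $q$ set
\[
 \cD=\begin{cases}(-\infty,\lambda_*),&q=2,\\ (-\infty,0],&q\ge4,\end{cases}
 \qquad
 \lambda_*=\frac1{2\widehat\kappa(0)}=\frac1{4B(\theta/2,1-\theta)}.
\]

\begin{proposition}[Pressure and critical couplings]\label{prop:pressure}
Let $q$ be even. For $\lambda\in\cD$, the expectation in \eqref{eq:Mm} is
finite, and
\[
 \psi(\lambda)=\lim_{n\to\infty}\frac1n\log\E e^{\lambda S_n(0)}
\]
exists in $[0,\infty)$. The function $\psi$ is convex, and analytic in the
interior of $\cD$. On each component of $\cD\setminus\{0\}$,
\[
 J(\lambda)=\lambda\psi'(\lambda)-\psi(\lambda)
\]
increases strictly with $|\lambda|$, from the value $0$, and equals $1$ at
exactly one point. For $q=2$,
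\begin{equation}
 \psi(\lambda)=-\frac1{4\pi}\int_\R
 \bigl[\log(1-2\lambda\widehat\kappa(k))+2\lambda\widehat\kappa(k)\bigr]\dd k.
 \label{eq:psi2}
\end{equation}
\end{proposition}

The proof is in Section~\ref{sec:transfer}. The solutions of $J=1$ are the
\emph{critical couplings}. There is one, $\lambda_-<0$, for every even $q$,
and a second one, $\lambda_+\in(0,\lambda_*)$, for $q=2$.

\section{Main results}

We first identify the field whose exponential is being taken.

\begin{proposition}[Log-correlated boundary field]\label{prop:field}
For $f\in C^1([0,1])$, the integral $\int_0^1f(t)Y^h_t\dd t$ converges almost
surely and in $L^2$, as $h\downarrow0$, to a variable $Y^0(f)$ in the $q$th
Wiener chaos. If $\int f=\int g=0$, then
\[
 \E[Y^0(f)Y^0(g)]=\sigma^2\iint f(t)g(s)\log\frac1{|t-s|}\dd t\dd s.
\]
In particular, $Y^0$ is not Gaussian.
\end{proposition}

\begin{theorem}[Hermite multiplicative chaos]\label{thm:chaos}
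Let $q$ be even and $\lambda\in\cD\setminus\{0\}$.
\begin{enumerate}
\item[(i)] If $J(\lambda)<1$, there are a random measure $M^\lambda$ and a
number $p>1$ such that, along every sequence of cutoffs $m\to\infty$,
\[
 \int f\dd M_m^\lambda\longrightarrow\int f\dd M^\lambda
 \quad\text{in }L^p,\qquad f\in C([0,1]).
\]
The mean of $M^\lambda$ is Lebesgue measure. Almost surely, $M^\lambda$ has
full support, is carried by a set of dimension $1-J(\lambda)$, and charges no
Borel set of smaller dimension. As $h\downarrow0$, the Gibbs measure
$\mu_h^\lambda$ converges in probability to a measure with a continuous
positive density with respect to $M^\lambda$.
\item[(ii)] If $J(\lambda)\ge1$, then $M_m^\lambda([0,1])\to0$ in probability
as $m\to\infty$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Thick points and extremes]\label{thm:extremes}
Let $q$ be even. If $\lambda\in\cD\setminus\{0\}$ and $J(\lambda)<1$, then
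almost surely $M^\lambda$ is carried by
\[
 E_\lambda=\Bigl\{t\in[0,1]:\lim_{h\downarrow0}hY^h_t=\psi'(\lambda)\Bigr\},
 \qquad\text{and}\qquad \dim E_\lambda=1-J(\lambda).
\]
If $\lambda_c$ is a critical coupling and
$\mathsf M_h=\max_{t\in[0,1]}\lambda_cY_t^h$, then
\begin{equation}
 \lim_{h\downarrow0}h\,\mathsf M_h=\lambda_c\psi'(\lambda_c)\quad\text{a.s.},
 \qquad
 \sup_{0<h\le1/2}\E|\mathsf M_h-\E\mathsf M_h|<\infty.
 \label{eq:extremes}
\end{equation}
\end{theorem}

\begin{remark}[Comparison with the Gaussian theory]
With the Gaussian pressure $\sigma^2\lambda^2/2$ in place of $\psi$, the
condition $J<1$ would be Kahane's condition $\sigma^2\lambda^2<2$. For $q=2$,
formula \eqref{eq:psi2} gives $\psi''(0)=\sigma^2$ but
$\psi'''(0)=\frac4\pi\int\widehat\kappa^3>0$. Thus the spectrum of thick
points is not a parabola.
\end{remark}

For odd $q$, the processes $Y^h$ and $-Y^h$ have the same law. The next
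theorem therefore covers all the remaining directions.

\begin{theorem}[Condensation]\label{thm:condensation}
Let $q\ge3$ and $\lambda>0$. There are deterministic numbers
$b_h,b_h'\asymp h^{-q/2}$ such that, as $h\downarrow0$, each of
\[
 \frac{\max_{[0,1]}Y^h-b_h}{hb_h},
 \qquad
 \frac{\lambda^{-1}\log\int_0^1e^{\lambda Y^h_t}\dd t-b_h'}{hb_h'}
\]
converges in law to the standard Gumbel distribution. For every
$W$-measurable random variable $F$,
\[
 (F,\mu_h^\lambda)\Longrightarrow(F,\delta_\tau),
\]
where $\tau$ is uniform on $[0,1]$ and independent of $W$.
\end{theorem}

Since $hb_h'\to\infty$, no deterministic normalization of
$e^{\lambda Y^h_t}\dd t$ has a nonzero limit in law in this case.

Our last result is the criterion behind Theorem~\ref{thm:chaos}. It involves
no Gaussian structure, stationarity or scaling.

\begin{theorem}[One-point criterion]\label{thm:criterion}
Let $\rho_k=(\rho_k(t))_{t\in[0,1]}$, $k\ge1$, be continuous nonnegative
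processes, adapted to a complete filtration $(\cF_s)$, with $\E\rho_k(t)=1$.
Let $0\le a<1$ and $1<p\le2$. Assume that, for all $0\le s<t\le1$, the
sequence $\E[\rho_k(t)\mid\cF_s]$ converges in probability and
\begin{equation}
 \sup_k\E\bigl[\E[\rho_k(t)\mid\cF_s]^p\bigr]\le C(t-s)^{-a(p-1)}.
 \label{eq:criterion}
\end{equation}
Then there is a random measure $M$, whose mean is Lebesgue measure, such that
$\int f\rho_k\to\int f\dd M$ in $L^{p'}$ for all $f\in C([0,1])$ and
$1\le p'<p$. Almost surely, $M$ charges no Borel set of dimension less than
$1-a$.
\end{theorem}

\section{Strategy of the proofs}\label{sec:strategy}

\paragraph{Convergence.}
Theorem~\ref{thm:criterion} is proved in Section~\ref{sec:criterion}. Its
dyadic martingale argument is the one underlying L\^e's stochastic sewing
lemma \cite{Le,Le2}. The point is to use it with $p$ close to $1$, where its
threshold becomes the entropy condition $J<1$, familiar from cascades
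\cite{KP}.

\paragraph{The one-point estimate.}
At a fixed time, the process $T\mapsto S_T(t)$ can be realized as an additive
functional of a reversible Ornstein--Uhlenbeck process in infinite dimension.
Section~\ref{sec:transfer} studies its Feynman--Kac operators, using the
multiple-reflection argument of constructive field theory \cite{GRS,Simon}.
Section~\ref{sec:onepoint} controls inhomogeneous products of these operators
uniformly in the cutoff, which gives \eqref{eq:criterion} for every
$a>J(\lambda)$. The finiteness of the pressure is proved in
Appendix~\ref{app:pressure}. For $q\ge4$ we follow the variational approach of
Barashkov and Gubinelli \cite{BG}.

\paragraph{Degeneracy and extremes.}
Section~\ref{sec:chaos} compares the behavior of $S_T(t)$ at a point sampled
from the chaos, as in Peyri\`ere's method \cite{KP}, with a barrier valid at
all points. Tightness follows from the argument of Dekking and Host \cite{DH}.

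\paragraph{Condensation.}
Up to a bounded error, $Y^h$ has finite range of dependence and exact scaling
(Section~\ref{sec:pathwise}). For $q\ge3$ its maximum is much larger than
$1/h$, and the error becomes negligible. Every limit law is then max-stable,
and Section~\ref{sec:condensation} identifies it without precise tail
asymptotics. The power $q/2$ has a counterpart for branching random walks with
semiexponential steps \cite{Gantert}.

\section{Pathwise estimates}\label{sec:pathwise}

Put $V_s(t)=e^{Hs}(Z_t-Z_{t-e^{-s}})$. Comparing test functions gives
\begin{align}
 S_T(t)&=V_0(t)-V_T(t)+H\int_0^TV_s(t)\dd s,\label{eq:SV}\\
 \Phi_h(t)&=V_0(t)+(H-h)\int_0^\infty e^{-hs}V_s(t)\dd s,\label{eq:PhiV}\\
 A_h^{-1}X_t^{(h)}&=(H-h)\int_0^\infty x^{h-H-1}
 \bigl[(Z_t-Z_{t-x})-(Z_0-Z_{-x})\bigr]\dd x.\label{eq:XV}
\end{align}
We use the jointly continuous versions defined by these formulas. Formula
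\eqref{eq:SV} also defines $S_T(t)$ for $T<0$. Put
$\varpi(x)=x^H\log^{q/2}(e+1/x)$.

\begin{lemma}[Discretization]\label{lem:grid}
There is a random variable $\Xi$ with $\E\exp(c\,\Xi^{2/q})<\infty$ such that,
for $T\ge0$ and $t,t'\in[0,1]$,
\begin{equation}
 |S_T(t)|\le\Xi(1+T)^{1+q/2},
 \qquad
 |S_T(t)-S_T(t')|\le\Xi e^{HT}\varpi(|t-t'|).
 \label{eq:modulus}
\end{equation}
For $n\ge1$ there is a deterministic set
$\mathbb G_n\subset[n-1,n]\times[0,1]$ with at most $Cn^{2q}e^n$ points and
the following property. For each $(T,t)\in[n-1,n]\times[0,1]$, some
$(T',t')\in\mathbb G_n$ satisfies $|t-t'|\le e^{-n}$ and
$|S_T(t)-S_{T'}(t')|\le\Xi$.
\end{lemma}

\begin{proof}
Let $\Xi_0$ be the supremum of $2^{lH}(1+l)^{-q/2}|Z_v-Z_u|$ over $l\ge0$ and
the dyadic intervals $[u,v]\subset[-1,1]$ of length $2^{-l}$. A union bound
and \eqref{eq:hyper} give $\P(\Xi_0>x)\le Ce^{-cx^{2/q}}$. By chaining,
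$|Z_v-Z_u|\le C\Xi_0\varpi(|v-u|)$ on $[-1,1]$. Hence, for $s\ge0$,
\[
 |V_s(t)|\le C\Xi_0(1+s)^{q/2},
 \qquad
 |V_s(t)-V_s(t')|\le C\Xi_0e^{Hs}\varpi(|t-t'|).
\]
This proves \eqref{eq:modulus} with $\Xi=C\Xi_0$.

Take a grid of mesh $n^{-q}$ in $T$ and $n^{-q}e^{-n}$ in $t$. Passing to the
nearest grid point moves $t$ and $t-e^{-T}$ by at most $Cn^{-q}e^{-n}$, and
\[
 e^{Hn}\varpi(Cn^{-q}e^{-n})\le Cn^{q/2-qH}\le C.
\]
It moves $T$ by at most $n^{-q}$, while $|V_s|\le C\Xi_0n^{q/2}$ for
$0\le s\le n$. So each term of \eqref{eq:SV} changes by at most $C\Xi_0$.
\end{proof}

\begin{lemma}[Reduction to the stationary field]\label{lem:reduction}
The continuous functions $R_h=Y^h-\Phi_h$ converge almost surely, uniformly on
$[0,1]$, to a function $R_0$. Moreover $\sup_h\|R_h\|_\infty\in L^2$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:reduction} and
Proposition~\ref{prop:field}]
For $f\in C^1([0,1])$ and $s\ge0$, moving the translation from $Z$ to $f$
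gives
\[
 \Bigl|\int_0^1f(t)V_s(t)\dd t\Bigr|\le C_f\,e^{-(1-H)s}\sup_{[-1,1]}|Z|.
\]
By \eqref{eq:PhiV}, $\int f\Phi_h$ converges almost surely and is dominated in
$L^2$. The region $x\le1$ in \eqref{eq:XV} contributes
$\Phi_h(t)-\Phi_h(0)-V_0(t)+V_0(0)$. For $x>1$, the supremum over $t\in[0,1]$
of the bracket is bounded in $L^2$ uniformly in $x$, and
$x^{h-H-1}\le x^{-1/2-H}$ is integrable. That region therefore converges
uniformly, with a square integrable bound. Recentering replaces $\Phi_h(0)$ by
$\int_0^1\Phi_h$, which converges. This proves the lemma and the convergence
in the proposition. If $\int f=\int g=0$, the covariance of $\int fY^h$ and
$\int gY^h$ is
\[
 \frac1{2A_h^2}\iint f(t)g(s)\bigl(1-|t-s|^{2h}\bigr)\dd t\dd s,
\]
and \eqref{eq:Ah} gives its limit. Finally, a nonzero element of a chaos of
order $q\ge2$ is never Gaussian \cite{Janson}.
\end{proof}

For $\phi\in C_c(\R)$, let $\vartheta_\phi$ be the shift
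$W\mapsto W+\phi\dd x$, and put
$\mathcal E(\phi)=\exp(I_1(\phi)-\|\phi\|_2^2/2)$. The Cameron--Martin formula
reads $\E[F\circ\vartheta_\phi]=\E[F\mathcal E(\phi)]$, and the variables
$\mathcal E(\phi)$ span a dense subspace of $L^2$.

\begin{lemma}[Bounded perturbations]\label{lem:perturb}
\leavevmode
\begin{enumerate}
\item[(a)] For $\phi\in C_c(\R)$, almost surely
$\sup_{T\ge0}\|S_T\circ\vartheta_\phi-S_T\|_\infty<\infty$.
\item[(b)] For $0<\delta\le1$ there are stationary continuous processes
$\Psi_h^\delta$ such that $\Psi_h^\delta(t)$ depends only on the restriction
of $W$ to $[t-2\delta,t]$, and
\[
 \Psi_h^\delta(\delta\,\cdot)\overset{\rm law}=\delta^h\Psi_h^1,
 \qquad
 \E\sup_h\|\Psi_h^\delta-\Phi_h\|_\infty<\infty.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a process $\widetilde Z$ in the chaoses of orders at most $q$
satisfies
\begin{equation}
 \E(\widetilde Z_v-\widetilde Z_u)^2\le C|v-u|^{2-(q-1)\theta}
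 =C|v-u|^{2H+\theta},\qquad u,v\in[-1,1].
 \label{eq:smoother}
\end{equation}
By Kolmogorov's criterion it is H\"older of order $H+\theta/4$, with an
integrable constant $\widetilde\Xi$. The associated functions $\widetilde V_s$
then satisfy $\|\widetilde V_s\|_\infty\le\widetilde\Xi e^{-\theta s/4}$ for
$s\ge0$.

(a) The function $g(u)=b^{-1/2}\int(u-x)_+^\gamma\phi(x)\dd x$ is bounded, and
$\widetilde Z=Z\circ\vartheta_\phi-Z$ has increments
$\sum_{j<q}\binom qj\xi^{:j:}(g^{q-j}\1_{(u,v]})$. Thus \eqref{eq:smoother}
holds, and \eqref{eq:SV} concludes.

(b) Define $Z^\delta$ as $Z$, with $k(x)=x_+^\gamma$ replaced by
$k_\delta=k\1_{(0,\delta]}$. Then
$Z^\delta_{\delta\,\cdot}\overset{\rm law}=\delta^HZ^1$. Since $2\gamma<-1$,
for $k',k''\in\{k,k_\delta\}$ we have
\[
 \bigl(|u-v|^{-\theta}-C_\delta\bigr)_+
 \le\frac1b\int k'(u-x)k''(v-x)\dd x\le|u-v|^{-\theta}.
\]
The $q$th powers of these four covariances differ by at most
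$qC_\delta|u-v|^{-(q-1)\theta}$, so $Z^\delta-Z$ satisfies
\eqref{eq:smoother}. Put
\[
 \Psi_h^\delta(t)=(H-h)\int_0^\delta x^{h-H-1}
 (Z_t^\delta-Z^\delta_{t-x})\dd x.
\]
Its stationarity, range and scaling follow from those of $Z^\delta$. By
\eqref{eq:PhiV}, its distance to $\Phi_h$ is at most
$\|V_0\|_\infty+\int_0^{\log(1/\delta)}\|V_s\|_\infty\dd s+C\widetilde\Xi$.
\end{proof}

\section{The one-point criterion}\label{sec:criterion}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Let $\cI_n$ be the family of dyadic subintervals of $[0,1]$ of length
$2^{-n}$, and put $\varepsilon=(1-a)(p-1)>0$. Let $f$ be a Borel function,
bounded by $1$ and supported in one interval of $\cI_N$. Define
\[
 B_k(I)=\E\Bigl[\int_If\rho_k\Bigm|\cF_{\inf I}\Bigr],
 \qquad
 \Sigma_{k,n}=\sum_{I\in\cI_n}B_k(I).
\]
Minkowski's inequality and \eqref{eq:criterion} give
\begin{equation}
 \E|B_k(I)|^p\le C\Bigl(\int_0^{|I|}x^{-a(p-1)/p}\dd x\Bigr)^p
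 \le C|I|^{1+\varepsilon}.
 \label{eq:germ}
\end{equation}
Let $I',I''$ be the halves of $I$. The variable
$d_I=B_k(I')+B_k(I'')-B_k(I)$ is $\cF_{\sup I}$-measurable, and
$\E[d_I\mid\cF_{\inf I}]=0$. As $I$ runs through $\cI_n$ from left to right,
the $d_I$ are therefore martingale differences. For $n\ge N$, at most
$2^{n-N}$ of them are nonzero. Since $p\le2$, Burkholder's inequality gives
\[
 \E|\Sigma_{k,n+1}-\Sigma_{k,n}|^p\le C\sum_{I\in\cI_n}\E|d_I|^p
 \le C2^{-N-n\varepsilon}.
\]
Put $t_n=2^{-n}\lfloor2^nt\rfloor$. By continuity, $\rho_k(t)$ is measurable
with respect to $\bigvee_n\cF_{t_n}$, so
$\E[\rho_k(t)\mid\cF_{t_n}]\to\rho_k(t)$ in $L^1$. Integrating in $t$ gives
$\Sigma_{k,n}\to\int f\rho_k$ in $L^1$. Summing the geometric series, we
obtain
\begin{equation}
 \sup_k\E\Bigl|\int f\rho_k-\Sigma_{k,n}\Bigr|^p\le C2^{-N-n\varepsilon},
 \qquad n\ge N.
 \label{eq:sewing}
\end{equation}

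By \eqref{eq:criterion}, the conditional expectations in the theorem converge
in $L^1$. Dominated convergence in $t$ shows that $(\Sigma_{k,n})_k$ is Cauchy
in $L^1$ for each $n$. By \eqref{eq:germ} and \eqref{eq:sewing} with $N=0$,
the sequence $\int f\rho_k$ is Cauchy in $L^1$ and bounded in $L^p$. A
subsequence converges almost surely for all $f$ in a countable dense subset of
$C([0,1])$ containing $1$, which defines $M$. The stated convergence and the
value of the mean follow.

Taking $n=N$ in \eqref{eq:sewing} gives
$\E(\int_I\rho_k)^p\le C|I|^{1+\varepsilon}$ for dyadic $I$. Apply this to $I$
and its neighbors, and use Fatou's lemma, to get
$\E M(I)^p\le C|I|^{1+\varepsilon}$. For $0<\beta<1-a$,
\[
 \E\sum_{I\in\cI_n}M(I)\1_{\{M(I)>|I|^\beta\}}
 \le C2^{-n(p-1)(1-a-\beta)},
\]
which is summable. Thus, almost surely, for $M$-almost every $t$, all small
dyadic intervals containing $t$ satisfy $M(I)\le|I|^\beta$. By the mass
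distribution principle, every Borel set of positive $M$-measure has dimension
at least $\beta$.
\end{proof}

\section{Transfer operators and the pressure}\label{sec:transfer}

The binomial series gives
\[
 \kappa(s)=\sum_{n\ge0}c_ne^{-(n+\theta/2)|s|},
 \qquad c_n=\frac{\Gamma(n+\theta)}{\Gamma(\theta)\,n!}>0.
\]
On an auxiliary space, let $U^n$, $n\ge0$, be independent stationary
Ornstein--Uhlenbeck processes with covariances $e^{-(n+\theta/2)|s|}$. Then
$U=(U^n)_{n\ge0}$ is a reversible Markov process, whose invariant law $\nu$ is
the standard Gaussian measure on $\R^{\mathbb N}$. Put
$\cG_T=\sigma(U_s:s\le T)$ and $\eta_N=\sum_{n\le N}\sqrt{c_n}\,U^n$. Since
$q!\int\kappa^q=\sigma^2$, for $w\in L^1\cap L^2$ we may define
\begin{equation}
 S(w)=\lim_{N\to\infty}\int w(s)\,\wick{\eta_N(s)^q}\dd s\quad\text{in }L^2,
 \qquad \|S(w)\|_2\le\sigma\|w\|_2.
 \label{eq:Sw}
\end{equation}
Its variance is $q!\iint w(s)w(s')\kappa(s-s')^q\dd s\dd s'$. Let
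$(S_T)_{T\in\R}$ be the continuous process with $S_0=0$ and
$S_{T'}-S_T=S(\1_{[T,T']})$.

For fixed $t$, both $s\mapsto e^{-\theta s/2}\xi(t-e^{-s})$ and $\lim_N\eta_N$
are generalized Gaussian processes with covariance $\kappa$. Because
$\kappa\in L^q$, the $q$th Wick power of either process is the $L^2$ limit of
the Wick powers of its mollifications. The substitution $u=t-e^{-s}$ therefore
gives
\begin{equation}
 (S_T(t))_{T\in\R}\overset{\rm law}=(S_T)_{T\in\R}.
 \label{eq:lift}
\end{equation}
Under this identity, $\Phi_m(t)$ corresponds to $S(w\1_{[0,\infty)})$.

For a functional $F$ of $(U_s)_{0\le s\le T}$, define an operator on
$L^2(\nu)$ by
\[
 K_T[F]g(U_0)=\E[F\,g(U_T)\mid U_0].
\]
By the Markov property, multiplying functionals of consecutive intervals
composes their operators. The semigroup $P_T=K_T[1]$ has squared
Hilbert--Schmidt norm $\prod_{n\ge0}(1-e^{-(2n+\theta)T})^{-1}<\infty$. Thus
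$P_1$ has a kernel $\mathsf p\in L^2(\nu\otimes\nu)$, which is strictly
positive by Kakutani's theorem. Nelson's theorem \cite{Nelson} gives
\begin{equation}
 \|P_Tg\|_{r'}\le\|g\|_r\qquad\text{if }r'-1\le e^{\theta T}(r-1).
 \label{eq:nelson}
\end{equation}

From here to the end of Section~\ref{sec:chaos}, $q$ is even. For the moment,
define $\psi(\lambda)=\limsup_nn^{-1}\log\E e^{\lambda S_n}$.
Appendix~\ref{app:pressure} proves, independently of what follows, that $\psi$
is finite on $\cD$ and that \eqref{eq:psi2} holds. The function $\psi$ is
convex and nonnegative, and $\psi(0)=0$. Hence $x\mapsto\psi(x\lambda)$ is
continuous and nondecreasing on $[0,1]$, and
$\psi(x\lambda)\le x\psi(\lambda)$.

Let $\mathcal W$ be the set of nonincreasing functions from $[0,\infty)$ to
$[0,1]$. For $w\in\mathcal W$ write
$K^{\lambda w}=K_1[\exp(\lambda S(w\1_{[0,1]}))]$.

\begin{lemma}[Transfer operators]\label{lem:transfer}
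Fix $\lambda\in\cD$. The following statements hold, with constants uniform in
$w\in\mathcal W$.
\begin{enumerate}
\item[(a)] For integers $n\ge1$,
\[
 \bigl\|K_n[e^{\lambda S(w\1_{[0,n]})}]\bigr\|
 \le\exp\int_0^n\psi(\lambda w(s))\dd s.
\]
In particular, $\E e^{\lambda S_T}\le e^{T\psi(\lambda)}$ for all $T\ge0$.
\item[(b)] The operator $K^{\lambda w}$ is compact. The map
$w\mapsto K^{\lambda w}$ is uniformly continuous from $\|\cdot\|_\infty$ to
the operator norm.
\item[(c)] There are $r>2$ and $\delta\in(0,1)$ such that, for $g\ge0$,
\[
 \|K^{\lambda w}g\|_r\le C\|g\|_2,
 \qquad
 \|g\|_1\le\delta\|g\|_2\ \Longrightarrow\
 \|K^{\lambda w}g\|_2\le\tfrac12\|g\|_2.
\]
\item[(d)] The largest eigenvalue of $K^\lambda$ is $e^{\psi(\lambda)}$. It is
simple, with a strictly positive unit eigenfunction $\Omega_\lambda$ which
depends continuously on $\lambda\in\cD$. The powers of
$e^{-\psi(\lambda)}K^\lambda$ converge in norm to the projection on
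$\Omega_\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $f\ge0$ be bounded with $\|f\|_2=1$, and put
$u(T)=\E[f(U_0)e^{\lambda S_T}f(U_T)]\in[0,\infty]$. Cauchy--Schwarz,
reversibility and the Markov property give
\[
 u(T)^2\le\|K_T[e^{\lambda S_T}]f\|_2^2=u(2T).
\]
By iteration,
$u(2T)\le(\sup f^2\cdot\E e^{\lambda S_{2^nT}})^{2^{1-n}}$. If $T$ is a dyadic
rational, letting $n\to\infty$ yields
$\|K_T[e^{\lambda S_T}]\|\le e^{T\psi(\lambda)}$. This holds for every
coupling in $\cD$, so composition proves (a) for dyadic step functions $w$.
The general case follows from \eqref{eq:Sw} and Fatou's lemma.

(b) Choose $p_0>1$ with $p_0\lambda\in\cD$, and put
$F_w=\exp(\lambda S(w\1_{[0,1]}))$. For $A\ge1$ we have
$0\le F_w-F_w\wedge A\le A^{1-p_0}F_w^{p_0}$. Hence, by (a),
\begin{equation}
 \|K^{\lambda w}-K_1[F_w\wedge A]\|\le A^{1-p_0}e^{\psi(p_0\lambda)}.
 \label{eq:truncate}
\end{equation}
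The kernel of $K_1[F]$ is $\mathsf p(x,y)\E[F\mid U_0=x,U_1=y]$. Therefore
\[
 \|K_1[F]\|_{\rm HS}^2\le\E[\mathsf p(U_0,U_1)F^2],
 \qquad \E\,\mathsf p(U_0,U_1)<\infty.
\]
So $K_1[F_w\wedge A]$ is Hilbert--Schmidt. It is uniformly continuous in $w$,
by \eqref{eq:Sw} and the inequality
$|e^x\wedge A-e^y\wedge A|\le A\min\{1,|x-y|\}$. Now use \eqref{eq:truncate}.

(c) H\"older's inequality gives
$K^{\lambda w}g\le(K^{p_0\lambda w}g)^{1/p_0}(P_1g)^{1-1/p_0}$. The first
operator is bounded on $L^2$, and the second maps $L^2$ to $L^{1+e^\theta}$.
This proves the first bound. Next fix $A$ so that the right side of
\eqref{eq:truncate} is at most $1/4$. Then
\[
 \|K^{\lambda w}g\|_2\le A\|P_1g\|_2+\tfrac14\|g\|_2.
\]
A sequence of unit vectors in $L^2$ which tends to zero in $L^1$ tends to zero
weakly. Since $P_1$ is compact, $A\|P_1g\|_2\le\|g\|_2/4$ whenever
$\|g\|_1/\|g\|_2$ is small enough.

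(d) The operator $K^\lambda$ is compact, is the square of a self-adjoint
operator, and has a strictly positive kernel. By the Perron--Frobenius theorem
\cite[Theorem~XIII.43]{RS}, its norm is a simple eigenvalue with a strictly
positive eigenfunction. The norm equals $e^{\psi(\lambda)}$, by (a) and
$\E e^{\lambda S_n}=\langle1,(K^\lambda)^n1\rangle$. The rest follows from the
spectral theorem and (b).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pressure}]
By (a) and Fatou's lemma,
$\E e^{\lambda\Phi_m(0)}\le\exp(\psi(\lambda)\int w)<\infty$. By (d), the
upper limit defining $\psi$ is a limit. When $\operatorname{Re}z$ is interior
to $\cD$, the family $K_1[e^{zS_1}]$ is locally bounded and weakly
holomorphic, hence holomorphic. A simple isolated eigenvalue of such a family
is analytic \cite[Theorem~XII.8]{RS}, so $\psi$ is analytic there.

Convexity gives $0\le J(\lambda)\le\psi(2\lambda)-2\psi(\lambda)\to0$ as
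$\lambda\to0$. Also $J'=\lambda\psi''$, so $J$ is nondecreasing in
$|\lambda|$. Since $J$ is analytic, it remains to show that it exceeds $1$ on
each component. Suppose that $J\le1$ on one of them. Then
$(1+\psi(\lambda))/|\lambda|$ is nonincreasing in $|\lambda|$ there, so
$\psi(\lambda)\le C|\lambda|$ away from zero.

On $(-\infty,0)$ this gives $\E e^{\lambda S_T}\le e^{C|\lambda|T}$ for all
$\lambda\le-1$, so $S_T\ge-CT$ almost surely. As $S_T$ is centered,
$\E|S_T|\le2CT$. But \eqref{eq:hyper} gives
$\E|S_T|\ge c\|S_T\|_2\ge cT^H$ for $T\le1$, a contradiction as
$T\downarrow0$.

On $(0,\lambda_*)$, with $q=2$, it would follow that
$\psi'=(J+\psi)/\lambda$ is bounded near $\lambda_*$. However,
\[
 \psi'(\lambda)=\frac1\pi\int_\R
 \frac{\lambda\widehat\kappa(k)^2}{1-2\lambda\widehat\kappa(k)}\dd k
 \longrightarrow\infty\qquad(\lambda\uparrow\lambda_*),
\]
because $0\le\widehat\kappa(0)-\widehat\kappa(k)\le Ck^2$.
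\end{proof}

\section{One-point estimates uniform in the cutoff}\label{sec:onepoint}

Fix $\lambda\in\cD\setminus\{0\}$ and a cutoff $m$ with weight $w$. For
integers $j,n\ge0$ define
\[
 g_j(U_j)=\E\bigl[e^{\lambda S(w\1_{[j,\infty)})}\bigm|U_j\bigr],
 \qquad
 L_n^m=\frac{e^{\lambda S(w\1_{[0,n]})}g_n(U_n)}{\|g_0\|_1}.
\]
Thus $L_n^m$ is the conditional expectation of the normalized exponential
given $\cG_n$. We have $g_j=\mathsf K_jg_{j+1}$, where
$\mathsf K_j=K^{\lambda w(j+\cdot)}$. The first step is to show that $g_j$
cannot concentrate on a set of small $\nu$-measure.

\begin{lemma}[Comparable norms]\label{lem:norms}
With $r>2$ as in Lemma~\ref{lem:transfer}, uniformly in $m$ and $j$,
\[
 \|g_j\|_r\le C\|g_{j+1}\|_2\le C^2\|g_j\|_1.
\]
\end{lemma}

\begin{proof}
Apply Jensen's inequality under the probability with density proportional to
$g_{j+l}(U_{j+l})$. With Cauchy--Schwarz and \eqref{eq:Sw}, this gives
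\begin{equation}
 \|g_j\|_1\ge\|g_{j+l}\|_1
 \exp\Bigl(-|\lambda|\sigma\sqrt l\,\frac{\|g_{j+l}\|_2}{\|g_{j+l}\|_1}\Bigr).
 \label{eq:jensen}
\end{equation}
Assume first that $w$ has bounded support. Call $i$ good if
$\|g_i\|_1>\delta\|g_i\|_2$. All large $i$ are good, since $g_i=1$ for them.
Given $j$, let $j+l$ be the first good index with $l\ge1$.
Lemma~\ref{lem:transfer}(c) applies at the $l-1$ indices in between, so
\[
 \|g_j\|_2\le2^{1-l}e^{\psi(\lambda)}\|g_{j+l}\|_2
 \le2^{1-l}e^{\psi(\lambda)}\delta^{-1}e^{|\lambda|\sigma\sqrt l/\delta}
 \|g_j\|_1.
\]
The factor on the right is bounded in $l$. Hence $\|g_j\|_2\le C\|g_j\|_1$.

For general $w$, apply this bound to $w\1_{[0,N)}$. The corresponding
exponentials are bounded in $L^{p_0}$ by Lemma~\ref{lem:transfer}(a), so they
converge in $L^1$ as $N\to\infty$. Fatou's lemma preserves the bound. Now
\eqref{eq:jensen} with $l=1$ gives $\|g_{j+1}\|_2\le C\|g_j\|_1$, and
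Lemma~\ref{lem:transfer}(c) gives the remaining inequality.
\end{proof}

\begin{proposition}[Conditional densities]\label{prop:onepoint}
For every $a>J(\lambda)$ there is $p\in(1,2]$ such that, uniformly in $m$ and
$n$,
\begin{equation}
 \E[(L_n^m)^p]\le Ce^{a(p-1)n}.
 \label{eq:onepoint}
\end{equation}
For each $n$, as $m\to\infty$,
\begin{equation}
 L_n^m\longrightarrow
 L_n:=\frac{e^{\lambda S_n-n\psi(\lambda)}\Omega_\lambda(U_n)}
 {\langle1,\Omega_\lambda\rangle}\qquad\text{in }L^1.
 \label{eq:Ln}
\end{equation}
\end{proposition}

\begin{proof}
Put $\bar g_j=g_j/\|g_j\|_2$. By Lemma~\ref{lem:norms}, these functions belong
to a fixed weakly compact set
$\{g\ge0:\|g\|_2\le1,\ \langle1,g\rangle\ge c\}$. The map
$(x,g)\mapsto\langle\Omega_{x\lambda},g\rangle$ is continuous and positive on
the product of $[0,1]$ with this set. Therefore
\begin{equation}
 \langle\Omega_{x\lambda},\bar g_j\rangle\ge c_*>0
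 \qquad\text{for all }x\in[0,1],\ j\text{ and }m.
 \label{eq:overlap}
\end{equation}

We first bound the normalizing constant from below. Fix $\varepsilon>0$ and an
integer $l$ with $e^{-\varepsilon l}\le c_*/2$. By
Lemma~\ref{lem:transfer}(b), there is $\varepsilon'>0$ such that
\[
 w(j)-w(j+l)\le\varepsilon'\quad\Longrightarrow\quad
 \|\mathsf K_j\cdots\mathsf K_{j+l-1}-(K^{x\lambda})^l\|\le c_*/2,
 \qquad x=w(j).
\]
For such a block, \eqref{eq:overlap} and $\psi\ge0$ give
\[
 \frac{\|g_j\|_2}{\|g_{j+l}\|_2}
 \ge\langle\Omega_{x\lambda},\mathsf K_j\cdots\mathsf K_{j+l-1}\bar g_{j+l}\rangle
 \ge\frac{c_*}2e^{l\psi(x\lambda)}
 \ge\exp\Bigl(\int_j^{j+l}\psi(\lambda w)-\varepsilon l\Bigr).
\]
Cut $[0,n]$ into consecutive blocks of length $l$. Since $w$ is monotone, at
most $1/\varepsilon'$ of them fail the condition. By Lemma~\ref{lem:norms},
these blocks and the last incomplete one cost a constant factor. Thus
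\[
 \|g_0\|_1\ge c_\varepsilon\|g_n\|_r
 \exp\Bigl(\int_0^n\psi(\lambda w)-\varepsilon n\Bigr).
\]
If $2p\le r$ and $p\lambda\in\cD$, Lemma~\ref{lem:transfer}(a) now yields
\[
 \E[(L_n^m)^p]
 \le\frac{\|g_n\|_{2p}^p}{\|g_0\|_1^p}\exp\int_0^n\psi(p\lambda w)
 \le C_\varepsilon\exp\Bigl(\int_0^n[\psi(p\lambda w)-p\psi(\lambda w)]
 +p\varepsilon n\Bigr).
\]
By convexity, $x\mapsto\psi(px\lambda)-p\psi(x\lambda)$ is nondecreasing on
$[0,1]$. The integrand is therefore at most
\[
 \psi(p\lambda)-p\psi(\lambda)=(p-1)J(\lambda)+o(p-1).
\]
Choosing $p$ close to $1$, and then $\varepsilon$ small, proves
\eqref{eq:onepoint}.

As $m\to\infty$, each $\mathsf K_j$ tends to $K^\lambda$ in norm. For fixed
$n$ and $l$, the function $\bar g_n$ is therefore a positive multiple of
\[
 e^{-l\psi(\lambda)}(K^\lambda)^l\bar g_{n+l}+o(1)
 =\langle\Omega_\lambda,\bar g_{n+l}\rangle\Omega_\lambda
 +O(\varrho^l)+o(1),
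\]
where $\varrho<1$ and the errors are measured in $L^2(\nu)$. Since $l$ is
arbitrary, \eqref{eq:overlap} gives $\bar g_n\to\Omega_\lambda$. Hence
\[
 L_n^m=\frac{e^{\lambda S(w\1_{[0,n]})}\bar g_n(U_n)}
 {\langle1,\mathsf K_0\cdots\mathsf K_{n-1}\bar g_n\rangle}
 \longrightarrow L_n
\]
in probability. All these variables are nonnegative with mean $1$, so they
converge in $L^1$.
\end{proof}

The sequence $(L_n)$ is a positive martingale. Let $\Q$ be the law of
$((U_n)_{n\in\mathbb N},(S_T)_{T\ge0})$ which has density $L_n$ up to time
$n$, for each $n$.

\begin{lemma}[The tilted process]\label{lem:tilted}
Under $\Q$, almost surely,
\[
 \lim_{T\to\infty}\frac{S_T}T=\psi'(\lambda),
 \qquad
 \limsup_{n\to\infty}\frac{\lambda(S_n-n\psi'(\lambda))}{\sqrt n}=+\infty.
\]
\end{lemma}

\begin{proof}
Write $\Omega=\Omega_\lambda$. We may replace $\Q$ by the equivalent law
$\overline\Q$ with densities
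$\Omega(U_0)e^{\lambda S_n-n\psi(\lambda)}\Omega(U_n)$. Under $\overline\Q$,
the conditional law of $(U_{n+1},(S_{n+s}-S_n)_{0\le s\le1})$ given the past
depends only on $U_n$. The chain $(U_n)$ is stationary with law $\Omega^2\nu$,
and its transition operator is
$\Pi f=e^{-\psi(\lambda)}\Omega^{-1}K^\lambda(\Omega f)$. This operator has a
spectral gap on $L^2(\Omega^2\nu)$ by Lemma~\ref{lem:transfer}(d). The
sequence of pairs is therefore stationary and mixing.

Since $\Omega\in L^r$, Lemma~\ref{lem:transfer}(a) shows that the density of
the first step belongs to $L^p(\P)$ for some $p>1$. By \eqref{eq:modulus},
$\sup_{0\le s\le1}|S_s|\in L^2(\overline\Q)$. For small real $z$,
\[
 \log\E_{\overline\Q}e^{zS_1}\le\psi(\lambda+z)-\psi(\lambda),
\]
with equality at $z=0$. Thus $\E_{\overline\Q}S_1=\psi'(\lambda)$, and the
ergodic theorem gives the first assertion.

Let $\chi\in L^2(\Omega^2\nu)$ solve
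$(\chi-\Pi\chi)(U_0)=\E_{\overline\Q}[S_1\mid U_0]-\psi'(\lambda)$. Then
\[
 D_n=S_n-n\psi'(\lambda)+\chi(U_n)-\chi(U_0)
\]
is a martingale with stationary ergodic square integrable increments. Suppose
that it vanishes identically. It then vanishes under $\P$ as well, because the
densities are strictly positive. So $S_n-n\psi'(\lambda)$ is tight under $\P$,
which contradicts \eqref{eq:hyper} because $\|S_n\|_2\to\infty$. The
increments of $D$ therefore have positive variance. Stout's law of the
iterated logarithm \cite{Stout} gives $\limsup\lambda D_n/\sqrt n=\infty$.
Finally, $\chi(U_n)=o(\sqrt n)$ by Borel--Cantelli.
\end{proof}

\section{The chaos, its thick points and the extremes}\label{sec:chaos}

\begin{lemma}[Uniform barrier]\label{lem:barrier}
For a critical coupling $\lambda_c$, there is an integrable random variable
$\Lambda$ such that
\[
 \lambda_cS_T(t)\le\lambda_c\psi'(\lambda_c)T+(2q+2)\log(1+T)+\Lambda,
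 \qquad T\ge0,\ t\in[0,1].
\]
\end{lemma}

\begin{proof}
Since $\lambda_c\psi'(\lambda_c)=1+\psi(\lambda_c)$,
Lemma~\ref{lem:transfer}(a) gives
\[
 \P\bigl(\lambda_cS_T(t)>\lambda_c\psi'(\lambda_c)T+y\bigr)\le e^{-T-y}.
\]
Take $y=(2q+2)\log n+x$, and sum over $(T,t)\in\mathbb G_n$ and $n\ge1$. The
total is at most $Ce^{-x}$. Lemma~\ref{lem:grid} extends the bound to all
$(T,t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chaos}(i) and of the assertion on
thick points]
Let $\cF_s$ be the completed $\sigma$-field of the increments of $Z$ on
$(-\infty,s]$. The density $\rho_m$ of $M_m^\lambda$ is continuous and adapted.
Given $0\le s<t\le1$, put $T=-\log(t-s)$ and $n=\lceil T\rceil$. Up to null
sets, $\cF_s=\sigma(S_{T'}(t):T'\le T)$. Indeed, both are generated by the
variables $\xi^{:q:}(f)$ with $f$ bounded and compactly supported in
$(-\infty,s]$. By \eqref{eq:lift}, jointly in $m$,
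\[
 \E[\rho_m(t)\mid\cF_s]\overset{\rm law}=
 \E\bigl[L_n^m\bigm|\sigma(S_{T'}:T'\le T)\bigr].
\]
Proposition~\ref{prop:onepoint} and Jensen's inequality verify the hypotheses
of Theorem~\ref{thm:criterion} for every $a\in(J(\lambda),1)$. This gives the
limit $M^\lambda$ and shows that it charges no set of dimension less than
$1-J(\lambda)$. Interlacing two sequences of cutoffs shows that the limit does
not depend on the sequence.

Let $f\ge0$ be continuous and nonzero, and put
$A=\{\int f\dd M^\lambda=0\}$. Along a subsequence of cutoffs,
$\int f\dd M_m^\lambda$ converges almost surely, and so does its composition
with $\vartheta_\phi$. By Lemma~\ref{lem:perturb}(a), the ratio of these two
sequences stays bounded above and below. Hence $\1_A\circ\vartheta_\phi=\1_A$,
and $\E[\1_A\mathcal E(\phi)]=\P(A)$ for every $\phi$. So $\1_A$ is constant.
As $\int f\dd M^\lambda$ has positive mean, $\P(A)=0$. This proves that the
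support is full. Lemma~\ref{lem:reduction} now gives
\[
 \mu_h^\lambda\longrightarrow
 \frac{e^{\lambda R_0}M^\lambda}{\int e^{\lambda R_0}\dd M^\lambda}
 \qquad\text{in probability}.
\]

Let $F$ be bounded and continuous on $C([0,n])$. The random function
$t\mapsto F(S_\cdot(t))$ is continuous, and the total masses are uniformly
integrable. Therefore, by \eqref{eq:Ln},
\[
 \E\int F(S_\cdot(t))\,M^\lambda(\mathrm dt)
 =\lim_{m\to\infty}\E[F(S_\cdot)L_n^m]=\E_\Q F(S_\cdot).
\]
By Lemma~\ref{lem:tilted}, almost surely $S_T(t)/T\to\psi'(\lambda)$ for
$M^\lambda$-almost every $t$. Lemma~\ref{lem:reduction} gives, uniformly in
$t$,
\begin{equation}
 hY_t^h=h^2\int_0^\infty e^{-hT}S_T(t)\dd T+O(h).
 \label{eq:abel}
\end{equation}
Thus $M^\lambda$ is carried by $E_\lambda$, and
$\dim E_\lambda\ge1-J(\lambda)$.

Conversely, let $t\in E_\lambda$ and $\varepsilon>0$. By \eqref{eq:abel},
$\limsup_T\lambda S_T(t)/T\ge\lambda\psi'(\lambda)$. For infinitely many $n$
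there is therefore a point $(T',t')\in\mathbb G_n$ with $|t-t'|\le e^{-n}$ and
$\lambda S_{T'}(t')\ge(\lambda\psi'(\lambda)-\varepsilon)n$. By
Lemma~\ref{lem:transfer}(a), the expected number of points of $\mathbb G_n$
satisfying the last inequality is at most
$Cn^{2q}e^{n(1-J(\lambda)+\varepsilon)}$. These covers show that
$\dim E_\lambda\le1-J(\lambda)+2\varepsilon$ almost surely.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chaos}(ii)]
Let $\lambda_c$ be the critical coupling with the sign of $\lambda$. Since
$|\lambda|\ge|\lambda_c|$, convexity gives
$\lambda_c\psi'(\lambda)\ge\lambda_c\psi'(\lambda_c)$. For $x>0$ put
\[
 G_N=\bigl\{\lambda_c(S_n-n\psi'(\lambda))\le(2q+2)\log(1+n)+x
 \text{ for }1\le n\le N\bigr\}.
\]
On $\{\Lambda\le x\}$, every path $S_\cdot(t)$ satisfies these inequalities.
Consequently
\[
 \limsup_{m\to\infty}\E\bigl[M_m^\lambda([0,1])\1_{\{\Lambda\le x\}}\bigr]
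 \le\lim_{m\to\infty}\E[L_N^m\1_{G_N}]=\Q(G_N).
\]
By Lemma~\ref{lem:tilted}, $\Q(G_N)\to0$ as $N\to\infty$. Letting $x\to\infty$
concludes.
\end{proof}

\begin{proof}[Proof of \eqref{eq:extremes}]
Lemmas~\ref{lem:barrier} and \ref{lem:reduction} give
$\limsup h\mathsf M_h\le\lambda_c\psi'(\lambda_c)$ and $\E\mathsf M_h\le C/h$.
For $\lambda$ strictly between $0$ and $\lambda_c$, the set $E_\lambda$ is
almost surely nonempty, so $\liminf h\mathsf M_h\ge\lambda_c\psi'(\lambda)$.
Letting $\lambda\to\lambda_c$ along a sequence proves the first assertion.

Put $\mathsf M_h'=\max_{[0,1]}\lambda_c\Psi_h^1$, so that
$\E|\mathsf M_h-\mathsf M_h'|\le C$. Let $B_1,B_2$ be the maxima of
$\lambda_c\Psi_h^{1/4}$ on $[0,1/4]$ and $[3/4,1]$. By
Lemma~\ref{lem:perturb}(b), they are independent copies of
$4^{-h}\mathsf M_h'$, and $\E\max\{B_1,B_2\}\le\E\mathsf M_h'+C$. Hence
\[
 \tfrac12\E|B_1-\E B_1|\le\tfrac12\E|B_1-B_2|
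 =\E\max\{B_1,B_2\}-\E B_1\le(1-4^{-h})\E\mathsf M_h'+C.
\]
The right side is bounded, which proves the second assertion and completes the
proof of Theorem~\ref{thm:extremes}.
\end{proof}

\section{Condensation in orders three and higher}\label{sec:condensation}

In this section $q\ge3$ has either parity, and $\lambda>0$. For an interval
$I\subset[0,1]$ put
\[
 \mathsf m_h(I)=\sup_I\Phi_h,
 \qquad
 \mathsf y_h(I)=\frac1\lambda\log\int_Ie^{\lambda\Phi_h(t)}\dd t.
\]
We omit $I$ when it is $[0,1]$.

\begin{lemma}[Order of the maximum]\label{lem:order}
There are deterministic $c,C>0$ such that
\[
 \limsup_{h\downarrow0}h^{q/2}\mathsf m_h\le C\quad\text{a.s.},
 \qquad
 \liminf_{h\downarrow0}\P(\mathsf m_h\ge ch^{-q/2})\ge\frac12.
\]
Moreover, $0\le\mathsf m_h-\mathsf y_h=O(h^{-5/4})$ almost surely.
\end{lemma}

\begin{proof}
Put $\alpha=2/(1+e^{-\theta/2})>1$. By \eqref{eq:nelson},
\[
 \E|f(U_0)g(U_1)|^\alpha
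 =\langle P_{1/2}|f|^\alpha,P_{1/2}|g|^\alpha\rangle
 \le\|f\|_2^\alpha\|g\|_2^\alpha.
\]
Hence $\|K_1[F]\|\le\|F\|_{\alpha/(\alpha-1)}$. Let
$\Delta_j=\sup_{0\le s\le1}|S_{j+s}-S_j|$. By Lemma~\ref{lem:grid} and the
Markov property, $\E\exp(c\sum_{j<n}\Delta_j^{2/q})\le C^n$ for small $c$.
Since $2/q\le1$, we have $|S_T|^{2/q}\le\sum_{j<n}\Delta_j^{2/q}$ for
$0\le T\le n$. For a larger $C$, it follows that
$\P(|S_T|>Cn^{q/2})\le e^{-2n}$. Borel--Cantelli on the grids $\mathbb G_n$
gives $\|S_T\|_\infty\le C(1+T)^{q/2}+O(1)$ almost surely. Integration against
$he^{-hT}\dd T$ proves the upper bound.

For the lower bound put $\delta=e^{-1/h}$. For $1\le j\le1/\delta$, let
$\zeta_j=\delta^{-1/2}I_1(\1_{[(j-1)\delta,j\delta]})$. Conditionally on the
noise orthogonal to $\zeta_j$, the variable $\Phi_h(j\delta)$ is a polynomial
of degree $q$ in $\zeta_j$. Since
$\Phi_h(t)=\xi^{:q:}((t-\cdot)^{h-H}\1_{[t-1,t]})$, its leading coefficient is
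\[
 \frac{(b\delta)^{-q/2}}{(\gamma+1)^q}
 \int_0^\delta(\delta-v)^{h-H}v^{q(\gamma+1)}\dd v
 \ge c\delta^h=c/e.
\]
At least half of the interval $[0,h^{-1/2}]$ lies at distance
$h^{-1/2}/(4q)$ or more from all the complex roots of this polynomial. Thus,
given $W$ up to time $(j-1)\delta$, the event $|\Phi_h(j\delta)|\ge ch^{-q/2}$
has probability at least $ce^{-1/(2h)}$. Successive conditioning gives
\[
 \P(\|\Phi_h\|_\infty<ch^{-q/2})
 \le\bigl(1-ce^{-1/(2h)}\bigr)^{\lfloor e^{1/h}\rfloor}\longrightarrow0.
\]
For odd $q$ we conclude by symmetry. For even $q$, Lemma~\ref{lem:barrier}
gives $-\min\Phi_h\le O(1/h)$, so the large value is positive.

Finally, put $\ell=h^{-5/4}$. If $|t-t'|\le e^{-\ell}$, use the second bound in
\eqref{eq:modulus} for $T\le\ell/2$ and the first for $T>\ell/2$. This gives
\[
 |\Phi_h(t)-\Phi_h(t')|\le C\Xi e^{H\ell/2}\varpi(e^{-\ell})
 +2\Xi h\int_{\ell/2}^\infty e^{-hT}(1+T)^{1+q/2}\dd T\le C\Xi.
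\]
Integrating near a maximizer yields
$\mathsf y_h\ge\mathsf m_h-C\Xi-\ell/\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:condensation}]
Let $\mathsf e_h$ denote either $\mathsf m_h$ or $\mathsf y_h$. The law of
$\mathsf e_h(I)$ depends only on $|I|$. The following properties hold up to
errors which are $o(h^{-1/2})$ in probability.
\begin{enumerate}
\item[(E1)] If $I$ is a finite union of intervals $I_i$, then
$\mathsf e_h(I)=\max_i\mathsf e_h(I_i)$.
\item[(E2)] The values of $\mathsf e_h$ on finitely many disjoint compact
intervals are independent.
\item[(E3)] For $0<r\le1$, $\mathsf e_h([0,r])$ has the law of
$r^h\mathsf e_h$.
\end{enumerate}
The error in (E1) is bounded. For (E2), replace $\Phi_h$ by $\Psi_h^\delta$,
with $2\delta$ smaller than the gaps. For (E3), replace it by $\Psi_h^r$ and
use the scaling in Lemma~\ref{lem:perturb}(b). This settles the case of
$\mathsf m_h$. For $\mathsf y_h$, we also use
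\[
 r^h\mathsf y_h-(1-r^h)(\mathsf m_h-\mathsf y_h)
 \le\frac1\lambda\log\int_0^1e^{\lambda r^h\Phi_h}\le r^h\mathsf y_h.
\]
The left inequality follows from $\Phi_h\le\mathsf m_h$, and the right one
from Jensen's inequality. The two bounds differ by $O(h^{-1/4})$, by
Lemma~\ref{lem:order}.

Let $\beta_h$ be an $e^{-1/2}$-quantile of $\mathsf e_h$. Since
$1/2<e^{-1/2}<1$, Lemma~\ref{lem:order} gives $\beta_h\asymp h^{-q/2}$. In
particular $h\beta_h\ge ch^{-1/2}$, so the errors above are negligible for
\[
 N_h(I)=\frac{\mathsf e_h(I)-\beta_h}{h\beta_h}.
\]
Take a sequence $h\downarrow0$ along which $N_h([0,1])$ converges in law in
$[-\infty,\infty]$ to some $N$, and put $G(x)=\P(N\le x)$. Then
$G(0-)\le e^{-1/2}\le G(0)$. Since $(r^h-1)/h\to\log r$, (E3) gives
\begin{equation}
 N_h(I)\Longrightarrow N+\log|I|.
 \label{eq:NI}
\end{equation}

Cut $[0,1]$ into $k$ equal intervals $I_i$. Cut each $I_i$ into a left part of
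length $r<1/k$ and a gap. By (E2), the values of $N_h$ on the left parts
converge jointly to independent copies of $N+\log r$. Thus
\[
 e^{-1/2}\le G(0)\le G(-\log r)^k\le\P(N<\infty)^k.
\]
As $k$ is arbitrary, $N<\infty$ almost surely. By \eqref{eq:NI}, the values on
the gaps then tend to $-\infty$ in probability when first $h\downarrow0$ and
then $r\uparrow1/k$. Hence, by (E1),
\begin{equation}
 (N_h(I_i))_{i\le k}\Longrightarrow(N^{(i)}-\log k)_{i\le k},
 \label{eq:joint}
\end{equation}
where the $N^{(i)}$ are independent copies of $N$.

Taking the maximum gives $G(x)=G(x+\log k)^k$ for all $x$ and $k$. It follows
that $G(\log(k/l))=G(0)^{l/k}$ for all integers $k,l\ge1$. By monotonicity,
$G(x)=G(0)^{\exp(-x)}$ for all real $x$. Thus $G$ is continuous and
$G(0)=e^{-1/2}$, so $N+\log2$ is standard Gumbel. The limit does not depend on
the subsequence. The centering $\beta_h(1-h\log2)$ and
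Lemma~\ref{lem:reduction} give both Gumbel limits.

Now take $\mathsf e_h=\mathsf y_h$. By Lemma~\ref{lem:reduction},
\begin{equation}
 \log\frac{\mu_h^\lambda(I_i)}{\mu_h^\lambda(I_j)}
 =\lambda h\beta_h\bigl(N_h(I_i)-N_h(I_j)\bigr)+O(1).
 \label{eq:ratio}
\end{equation}
We have $h\beta_h\to\infty$, and the limits in \eqref{eq:joint} have no ties.
So $(\mu_h^\lambda(I_i))_{i\le k}$ converges in law to a uniformly chosen
coordinate vector. Since $k$ is arbitrary,
$\mu_h^\lambda\Rightarrow\delta_\tau$. By Lemma~\ref{lem:perturb}(a),
\eqref{eq:ratio} remains true with $\mu_h^\lambda\circ\vartheta_\phi$ on the
left, so these measures have the same limit. For every bounded continuous
function $\varphi$ of a probability measure,
\[
 \E[\varphi(\mu_h^\lambda)\mathcal E(\phi)]
 =\E[\varphi(\mu_h^\lambda\circ\vartheta_\phi)]
 \longrightarrow\E\varphi(\delta_\tau).
\]
By density, $\varphi(\mu_h^\lambda)$ converges weakly in $L^2$ to the constant
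$\E\varphi(\delta_\tau)$. This is the asserted independence.
\end{proof}

\section{Scope and conclusion}

For every order $q\ge2$ and every admissible $\theta$, the rough Hermite
process has a canonical limit at $h=0$ on the original probability space. It
is a log-correlated field in the $q$th chaos. For even $q$ its exponential is
a multiplicative chaos with a sharp threshold, in both directions when $q=2$
and in the negative direction when $q\ge4$. In the other directions the
exponential condenses.

Three questions are not settled here. We have not identified the limit of
$\mu_h^\lambda$ at or beyond a critical coupling. In the corresponding
directions we prove tightness of the recentered extremes, but not their
convergence in law. Finally, we treat only isotropic kernels.
Theorem~\ref{thm:criterion} needs no such restriction, but
Lemma~\ref{lem:transfer} uses a reversibility in the scale variable which the
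anisotropic kernels of \cite{BT,Assaad} need not have.

\appendix

\section{Finiteness of the pressure}\label{app:pressure}

This appendix supplies the two facts assumed before Lemma~\ref{lem:transfer}.

\begin{lemma}[The second chaos]
For $q=2$ and $\lambda<\lambda_*$, formula \eqref{eq:psi2} holds.
\end{lemma}

\begin{proof}
We use the trace argument of Kac, Murdock and Szeg\H{o} \cite{KMS}. Let
$e_j\in[0,\widehat\kappa(0)]$ be the eigenvalues of the Hilbert--Schmidt
operator with kernel $\kappa(s-s')$ on $[0,T]$. Then $S_T$ has the law of
$\sum_je_j(\zeta_j^2-1)$, with independent standard Gaussian $\zeta_j$, so
\[
 \log\E e^{\lambda S_T}
 =-\frac12\sum_j\bigl[\log(1-2\lambda e_j)+2\lambda e_j\bigr].
\]
Since $0\le\kappa\in L^1\cap L^2$, monotone convergence in the integral for
the trace gives, for $l\ge2$,
\[
 \frac1T\sum_je_j^l\longrightarrow\kappa^{*l}(0)
 =\frac1{2\pi}\int\widehat\kappa^l.
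\]
Thus $T^{-1}\sum_je_j^2\delta_{e_j}$ converges weakly to the image of
$\widehat\kappa(k)^2\dd k/(2\pi)$ under $\widehat\kappa$. It remains to
integrate $-[\log(1-2\lambda x)+2\lambda x]/(2x^2)$, which is continuous on
$[0,\widehat\kappa(0)]$.
\end{proof}

\begin{lemma}[Stability in even order]
If $q$ is even and $\lambda<0$, then $\log\E e^{\lambda S_n}\le Cn$ for all
integers $n\ge1$.
\end{lemma}

\begin{proof}
Put $F(\eta_N)=\lambda\int_0^n\wick{\eta_N(s)^q}\dd s$. This is a continuous
functional of the path, bounded above. By Fatou's lemma, it suffices to prove
$\log\E e^F\le Cn$ uniformly in $N$.

Let $\|\cdot\|_{\mathcal H}$ be the Cameron--Martin norm of $\eta_N$.
Talagrand's transport inequality \cite{Talagrand,FU} states that a law with
finite relative entropy $\mathrm{Ent}$ with respect to that of $\eta_N$ can be
realized as the law of $\eta_N+g$, with $g$ random and
$\frac12\E\|g\|_{\mathcal H}^2\le\mathrm{Ent}$. Applied to the law with
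density $e^F/\E e^F$, it gives
\begin{equation}
 \log\E e^F\le\E\Bigl[F(\eta_N+g)-\tfrac12\|g\|_{\mathcal H}^2\Bigr].
 \label{eq:variational}
\end{equation}
The spectral density of $\eta_N$ is at most
$\widehat\kappa(k)\le C|k|^{\theta-1}$, by \eqref{eq:kappa} and Stirling's
formula. Hence
\[
 \tfrac12\|g\|_{\mathcal H}^2\ge c\sum_{i=0}^{n-1}[g(i+\cdot)]^2,
 \qquad
 [g]^2=\int_0^1\!\!\int_0^1\frac{|g(u)-g(v)|^2}{|u-v|^{2-\theta}}\dd u\dd v.
\]
By stationarity, it is enough to bound
$\lambda\int_0^1\wick{(\eta_N+g)^q}-c[g]^2$, for all $g$, by a random variable
whose mean is bounded in $N$.

Let $E_l$ denote averaging on the intervals of $\cI_l$, and put
\[
 \Theta=\max_{1\le j\le q}\ \sup_{l\ge0}\
 2^{-lj/(2q)}\|E_l\wick{\eta_N^j}\|_\infty.
\]
The covariance of $\eta_N$ lies between $0$ and $|s|^{-\theta}$. So each
average above has $L^2$ norm at most $C2^{lj\theta/2}$. Since $\theta<1/q$,
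\eqref{eq:hyper} and a union bound show that every moment of $\Theta$ is
bounded in $N$.

Write $\mathcal N=\int_0^1g^q+[g]^2$, and expand
$\wick{(\eta_N+g)^q}=\sum_j\binom qj\wick{\eta_N^j}\,g^{q-j}$. Let
$1\le j\le q-1$, $i=q-j$ and $a=j/(q-1)\in(0,1]$. Then
$(i-a)/q+a/2=1-a/2$. We use H\"older's inequality on $[0,1]$ together with
\[
 |x^i-y^i|\le C(|x|+|y|)^{i-a}|x-y|^a,
 \qquad
 \|g-E_lg\|_2\le2^{-l(1-\theta)/2}[g].
\]
This gives
\[
 \|g^i-(E_lg)^i\|_1\le C\|g\|_q^{i-a}\|g-E_lg\|_2^a
 \le C2^{-la(1-\theta)/2}\mathcal N^{1-a/2}.
\]
The function $(E_{l+1}-E_l)\wick{\eta_N^j}$ is orthogonal to $(E_lg)^i$.
Summing over $l$, we obtain
\[
 \Bigl|\int_0^1\wick{\eta_N^j}\,g^i\Bigr|
 \le\Theta\mathcal N^{i/q}
 +C\Theta\mathcal N^{1-a/2}\sum_{l\ge0}2^{lj/(2q)-la(1-\theta)/2}.
\]
The series converges exactly because $q\theta<1$. Both powers of $\mathcal N$
are at most $1-1/(2q-2)$, and the term $j=q$ is bounded by $\Theta$. As
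$\lambda<0$, the term $j=0$ and Young's inequality give
\[
 \lambda\int_0^1\wick{(\eta_N+g)^q}-c[g]^2
 \le-c'\mathcal N+C\Theta(1+\mathcal N)^{1-1/(2q-2)}
 \le C(1+\Theta^{2q-2}).
\]
Insert this bound in \eqref{eq:variational} to conclude.
\end{proof}

\end{document}
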